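\documentclass[11pt]{article}
\usepackage[hmargin=1.25in,vmargin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{Planar and Toroidal Morphs Made Shorter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the exact worst-case number of unidirectional steps needed to morph between planar straight-line drawings. For every $n\ge4$, any two equivalent drawings of any $n$-vertex planar graph are joined by a morph with at most $2n-5$ steps, and some pairs require that many. Erickson and Lin proved a bound of $4.5n-15$ for 3-connected graphs with a common convex outer face; for general graphs the answer was known only to be $\Theta(n)$. On the flat torus, the same argument gives $2n-1$ steps for every connected graph, and $2n-3$ steps are sometimes necessary.

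We also shorten the known morphs that avoid edge collapses. In the plane, $2n-6$ steps suffice in Erickson and Lin's setting, and $n-3$ steps suffice for convex drawings. On the torus, $n$ steps suffice for convex drawings, which answers a question of Erickson and Lin. These morphs can be computed in $O(n^2\log n)$ time.
\end{abstract}

\section{Introduction}

A morph deforms one straight-line drawing of a graph into another without ever creating a crossing. The standard way to describe a morph finitely is to divide it into \emph{unidirectional steps}, during each of which the vertices travel at constant speeds along parallel lines. The number of steps bounds the complexity of every vertex trajectory.

We show that the worst-case number of steps for planar graphs with $n\ge4$ vertices is exactly $2n-5$. The upper bound makes no assumption about connectivity, the outer face, or general position. For connected graphs on the flat torus, we determine the worst case to within two steps. We then consider morphs built only from barycentric drawings, where we improve both step bounds of Erickson and Lin~\cite{EL} and extend their approach to the torus.

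\subsection{Related Work}

\subsubsection{Planar Morphs}

Cairns~\cite{Cairns} and Thomassen~\cite{Thom} proved that morphs exist, using edge collapses and exponentially many steps. Alamdari et al.~\cite{Alam}, building on Angelini et al.~\cite{AngOpt}, reduced the number of steps to $O(n)$, and used a spiral path to show that $\Omega(n)$ steps are necessary. Their algorithm first morphs the inputs into general position, then morphs them until they have a common triangulation, and finally collapses vertices of low degree. Each phase costs $O(n)$ steps. Klemz~\cite{Klemz} implemented this algorithm in $O(n^2\log n)$ time, and in $O(n^2)$ time for 2-connected graphs.

Other algorithms avoid collapses. Floater and Gotsman~\cite{FG} interpolate the weights in Floater's version~\cite{Floater} of Tutte's spring embedding~\cite{Tutte}; the resulting trajectories are not piecewise linear. Angelini et al.~\cite{AngCvx} morph between convex drawings, and Kleist et al.~\cite{Kleist} convexify drawings, both with $O(n)$ steps. These two algorithms repeatedly redraw a graph while fixing one coordinate of each vertex~\cite{CGT,HN}. Erickson and Lin~\cite{EL} change the weights of one edge at a time. For 3-connected graphs with a common convex outer face, they obtain $4.5n-15$ steps in general and $3n-9$ steps for convex drawings, in $O(n^{1+\omega/2})$ time, where $\omega$ is the exponent of matrix multiplication. These are the best explicit bounds we know of.

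\subsubsection{Toroidal Morphs}

Chambers et al.~\cite{CELP} morph between essentially 3-connected torus drawings in $O(n)$ steps. One of their tools is the \emph{spring collapse}, which contracts an edge by sending its weight to infinity. Erickson and Lin~\cite{EL} extend Floater and Gotsman's method to the torus by rescaling the weights. They ask whether short piecewise-linear toroidal morphs can be constructed without collapses. Luo and Luo~\cite{LL} recently gave a Floater--Gotsman algorithm for hyperbolic surfaces.

\subsection{New Results}

The table lists our bounds on the worst-case number of steps. The last three rows use no collapses, and in the last two rows all faces remain convex.

\begin{center}\small
\begin{tabular}{llll}
Drawings & Previous upper bound & Upper & Lower\\\hline
planar, arbitrary & $O(n)$ \cite{Alam} & $2n-5$ & $2n-5$\\
toroidal, connected & $O(n)$ if ess.\ 3-connected \cite{CELP} & $2n-1$ & $2n-3$\\
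planar, 3-connected, fixed outer face & $4.5n-15$ \cite{EL} & $2n-6$ & $\lceil n/2\rceil-2$\\
planar, convex, fixed outer face & $3n-9$ \cite{EL} & $n-3$ & $\lceil n/2\rceil-2$\\
toroidal, convex & & $n$ &
\end{tabular}
\end{center}

Our main result is the first row (Theorems~\ref{T:plane} and~\ref{T:lower}). Its proof follows the inductive plan of Cairns and Alamdari et al.: collapse an edge in both drawings, recurse, and perturb the result into a true morph. We use spring collapses~\cite{CELP}, but apply them to a \emph{different} auxiliary triangulation for each input drawing, so we never need a common triangulation. The main difficulty is the perturbation. Without a triangulation, the collapsed edge can point in a range of directions as wide as $2\pi$, and we cannot afford a single extra step to rotate it. We keep the edge in the central part of this range, and show that a slight tilt of the first and last steps brings it there for free.

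For morphs without collapses, we change all the weights at one \emph{vertex} in each planar step. On the torus, we show that a single step reaches a drawing whose weights differ from the target weights only on a forest.

\section{Definitions and Notation}

\subsection{Planar and Torus Graphs}

A \emph{placement} of a graph assigns a point $p_v\in\R^2$ to each vertex and draws each edge as a segment. A \emph{drawing} is a crossing-free placement: the vertices are distinct, no vertex is interior to an edge, and edges meet only at common endpoints. This is an open condition. A drawing is \emph{convex} if its bounded faces are strictly convex polygons. Planar graphs are simple, and two planar drawings are \emph{equivalent} if an orientation-preserving homeomorphism of the plane takes one to the other.

On the flat torus $\R^2/\Z^2$ we allow loops and parallel edges. Each edge consists of two opposite \emph{darts}, with opposite translation vectors $\tau_d\in\Z^2$. A dart $d$ from $u$ to $v$ is drawn with displacement $\vec d=p_v-p_u+\tau_d$; in the plane we set $\tau_d=0$. We identify a torus placement with its periodic universal cover, and all lines, polygons, and functions on vertices refer to that cover. A torus drawing is \emph{essentially 3-connected} if its cover is 3-connected. Two torus drawings are \emph{equivalent} if they are isotopic, in which case we can give them the same translation vectors~\cite[Theorem A.1]{CELP}.

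\subsection{Steps and Heights}

For a non-zero vector $\xi$, let $\xi\cdot\Gamma$ denote the \emph{height function} $v\mapsto\xi\cdot p_v$ of a placement $\Gamma$. A \emph{step} with \emph{normal} $\xi$ is a linear interpolation $\Gamma_t=(1-t)\Gamma+t\Gamma'$ such that $\xi\cdot\Gamma=\xi\cdot\Gamma'$ and every $\Gamma_t$ is crossing-free. We allow trivial steps, in which nothing moves. When discussing a single step, we picture $\xi$ pointing up. The \emph{objects} on a horizontal line are the vertices on it and the edges that cross it. The following facts are standard; compare~\cite{Alam,Kleist}.

\begin{lemma}\label{L:order}
Let $\Gamma$ be a drawing and $\Gamma'$ a placement with the same heights.
\begin{enumerate}
\item[(a)] The interpolation is a step if and only if the objects on every horizontal line have the same strict left-to-right order in $\Gamma$ and $\Gamma'$. It is crossing-free for all $t<1$ if and only if the orders of $\Gamma$ hold weakly in $\Gamma'$.
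\item[(b)] The signed area spanned by any three vertices is an affine function of $t$.
\item[(c)] Suppose $\Gamma$ triangulates a convex polygon or the torus. If all its triangles have positive (non-negative) area in $\Gamma'$, then its orders hold strictly (weakly) in $\Gamma'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Heights are fixed, so areas and the positions of objects along their lines are affine in~$t$. A first crossing would make two objects coincide. In a triangulation, the signed distance between consecutive objects is a fixed positive multiple of the area of some triangle.
\end{proof}

Unless an edge shrinks to a point, its angle with the horizontal keeps its \emph{position} throughout a step, meaning that it remains less than, equal to, or greater than each multiple of $\pi$.

A morph $\Gamma_0,\dots,\Gamma_k$ with normals $\xi_1,\dots,\xi_k$ is \emph{proper} if consecutive normals are linearly independent. Let $f_j$ be the height function of step $j$. In a proper morph, each intermediate drawing is determined by the equations
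\begin{equation}\label{eq:chain}
\xi_j\cdot\Gamma_j=f_j,\qquad \xi_{j+1}\cdot\Gamma_j=f_{j+1}.
\end{equation}
We modify morphs in two ways.
\begin{itemize}
\item \emph{Padding.} By Lemma~\ref{L:order}(a), consecutive parallel steps can be merged. Merging and then inserting trivial steps in generic directions turns any morph with at most $k$ steps into a proper $k$-step morph. If $k\ge3$ and the original has at most $k-2$ steps, we can also prescribe $\xi_1$ and $\xi_k$, by first adding a trivial step at each end.
\item \emph{Perturbing.} In a proper planar morph with $k\ge2$, we can slightly change $\xi_1$, $\xi_k$, and $f_2,\dots,f_{k-1}$, reset $f_1=\xi_1\cdot\Gamma_0$ and $f_k=\xi_k\cdot\Gamma_k$, and solve~\eqref{eq:chain}. By compactness, the result is still a morph from $\Gamma_0$ to $\Gamma_k$.
\end{itemize}

\subsection{Barycentric Weights}

Dart weights $\lambda$ are \emph{barycentric} for a placement if
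\begin{equation}\label{eq:bary}
\sum_{d\text{ leaving }u}\lambda_d\,\vec d=0
\end{equation}
for every vertex $u$, excluding the outer vertices in the plane. If all angles at $u$ are less than $\pi$, mean-value coordinates~\cite{MVC} give positive weights satisfying the equation at $u$. We use the following known theorems.
\begin{itemize}
\item Fix a 3-connected plane graph and a strictly convex polygon for its outer cycle. For any positive weights, system~\eqref{eq:bary} has a unique solution $\Gamma^\lambda$, which is a convex drawing with the given embedding~\cite{Tutte,Floater,GGT}.
\item Positive weights on a torus graph are \emph{morphable} if every vertex has equal incoming and outgoing weight and $\sum_d\lambda_d\tau_d=0$. For morphable weights on an essentially 3-connected embedding, system~\eqref{eq:bary} has a solution $\Gamma^\lambda$, unique up to translation, which is a convex drawing isotopic to that embedding. Every convex torus drawing has morphable barycentric weights~\cite{GGT},~\cite[Section 4]{EL}.
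\end{itemize}
Uniqueness holds for each coordinate separately. Thus, \emph{if the heights of some placement satisfy the equations for $\lambda$, then $\Gamma^\lambda$ has those same heights}, provided the outer polygons agree (in the plane) or we translate appropriately (on the torus).

\section{Morphing with Two Steps per Vertex}\label{S:main}

We treat the plane and the torus together until the final induction. In this section, torus graphs are connected.

\subsection{Collapsing an Edge}

Let $e=uv$ be an edge of $G$ that is not a loop. An \emph{$e$-cycle} is either a triangle with a copy of $e$ as a side, or (on the torus) a parallelogram formed by two copies of $e$ and two loops. These cycles account for all pairs of edges that become parallel when we contract every copy of $e$; the two diagonals of such a parallelogram cannot both be edges, because they would cross. We call $e$ \emph{collapsible} if no $e$-cycle has a vertex in its interior. This property is shared by equivalent drawings.

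For collapsible $e$, let $G/e$ be the embedded graph obtained by contracting $e$ to a vertex~$w$ and merging these parallel edges. We regard any drawing of $G/e$ as a placement of $G$ with $p_u=p_v=p_w$, choosing coordinates on the torus so that $\tau_e=0$.

\begin{lemma}\label{L:exists}
Suppose $G$ has an edge that is not a loop. Then either $G$ has a collapsible edge, or $G$ is a planar graph with a triangle that encloses at least one vertex and encloses only isolated vertices.
\end{lemma}

\begin{proof}
Suppose no edge is collapsible. Among all $e$-cycles that enclose a vertex, over all edges~$e$, let $C$ have minimum area. Suppose some vertex $z$ inside $C$ has an incident edge $e'$.

No loop is incident to $z$. A loop would lift to a line containing only copies of $z$, and this line could enter and leave $C$ only through opposite corners of a parallelogram. Those corners are copies of different vertices.

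So $e'$ is not a loop, and up to translation, every $e'$-cycle is a triangle with corner $z$. Such a triangle lies within $C$ and has smaller area, so it is empty. Thus $e'$ is collapsible, a contradiction. We conclude that $C$ encloses only isolated vertices, which is impossible for a connected torus graph.
\end{proof}

\begin{lemma}\label{L:collapse}
Let $e$ be a collapsible edge, drawn horizontally in a drawing $\Gamma$ of $G$. There is a drawing $\Gamma'$ of $G/e$ with the same heights, such that the interpolation from $\Gamma$ to $\Gamma'$ is crossing-free for all $t<1$.
\end{lemma}

\begin{proof}
In the plane, first enclose $\Gamma$ in a large triangle. Extend the drawing to a triangulation by adding segments between existing vertices. Subdivide each added edge at its midpoint, unless it lies on the outer triangle or inside an $e$-cycle of $G$. Then, in each triangle not inside an $e$-cycle of $G$, insert the centroid and join it to every vertex on the boundary of that triangle. Call the resulting triangulation $T$.

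We claim that $e$ is collapsible in $T$. Every parallelogram $e$-cycle of $T$ already belongs to~$G$, because all added loops were subdivided. Consider a triangle $uvz$ of $T$. If $z$ is a centroid, this triangle is a face. The vertex $z$ cannot be a midpoint, because the only original neighbors of a midpoint are the ends of an added edge. Otherwise, $uvz$ is an $e$-cycle of $G$ or half of one. In all cases the cycle is empty. It follows that $T/e$ is a triangulation with a simple cover, and so it is (essentially) 3-connected.

Choose positive barycentric weights for $T$, morphable on the torus. Define weights on $T/e$ by discarding the darts of $e$ and summing the weights of merged darts. On the torus these weights are still morphable. The heights of $T$ satisfy the new equations: because $e$ is horizontal, the equation at $w$ is the sum of the old equations at $u$ and $v$. So the new weights give a drawing of $T/e$ with the same heights. In this drawing, the triangles of $T$ incident to $e$ have area zero and all others have positive area. Apply Lemma~\ref{L:order} and delete the auxiliary vertices and edges.
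\end{proof}

We call $\Gamma'$ a \emph{collapse} of $\Gamma$. Collapses of equivalent drawings are equivalent.

\subsection{Splitting a Vertex}

Fix a collapsible edge $e=uv$. Let $a_1,\dots,a_p$ be the other darts leaving $u$, and $b_1,\dots,b_q$ the other darts leaving $v$, each listed counterclockwise starting after $e$. We assume $p\ge1$ until Lemma~\ref{L:lift}; if $q=0$, ignore all terms involving the darts $b_j$. In any drawing of $G/e$ with the contracted embedding, these darts leave $w$ at angles
\begin{equation}\label{eq:angles}
\alpha_1\le\dots\le\alpha_p\le\beta_1\le\dots\le\beta_q\le\alpha_1+2\pi,
\end{equation}
where two consecutive terms are equal exactly when the face between those darts has collapsed. These angles are determined up to a common multiple of $2\pi$. Define
\[
A=\max\{\alpha_p,\ \beta_q-\pi\},\qquad B=\min\{\alpha_1+2\pi,\ \beta_1+\pi\}.
\]
A non-zero vector is \emph{admissible} if it has an angle in $(A,B)$, and \emph{central} if it has an angle in $(A,B)\cap[B-\pi,A+\pi]$.

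\begin{lemma}\label{L:start}
If $\Gamma'$ satisfies the conclusion of Lemma~\ref{L:collapse}, then the vector from $u$ to $v$ in $\Gamma$ is admissible for $\Gamma'$.
\end{lemma}

\begin{proof}
Suppose this vector has angle $0$. For $t<1$, measure the angles of the darts $a_i$ in $(-2\pi,0)$ and those of the darts $b_j$ in $(-\pi,\pi)$. These angles keep their positions, so their limits $\alpha_i$ and $\beta_j$ at $t=1$ lie in the same open intervals. If $\alpha_p>\beta_1$, then $a_p$ and $b_1$ would both point downward and would cross for $t$ near $1$. Thus $\alpha_p\le\beta_1$, and symmetrically $\beta_q\le\alpha_1+2\pi$. The gap across each collapsing face tends to $0$, so the limits are the angles in~\eqref{eq:angles}. The interval bounds now give $A<0<B$.
\end{proof}

The inequality $A<B$ depends only on which terms of~\eqref{eq:angles} are equal, so it holds in every equivalent drawing of $G/e$. Since also $B-A\le2\pi$, the angle $(A+B)/2$ is always central. Any central angle differs from any admissible angle by less than $\pi$. Consequently:
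\begin{quote}
$(*)$\quad If $a$ is admissible and $c$ is central, then $a$ and $c$ do not point in opposite directions, and every non-zero vector in the cone they span is admissible.
\end{quote}

\begin{lemma}\label{L:split}
Suppose a sequence of placements of $G$ converges to a drawing $\Gamma'$ of $G/e$, and the direction of the vector from $u$ to $v$ converges to an admissible direction. Then all but finitely many of these placements are crossing-free.
\end{lemma}

\begin{proof}
Let $\delta\in(A,B)$ be the limiting angle. Features that are disjoint in $\Gamma'$ are eventually disjoint. Two edges that leave a common vertex of $G$ in distinct limiting directions eventually meet only at that vertex. This includes $e$ itself, because
\[
\alpha_i<\delta<\alpha_i+2\pi\qquad\text{and}\qquad\beta_j-\pi<\delta<\beta_j+\pi
\]
for all $i$ and $j$. Two cases remain.

First, suppose $a_i$ and $b_j$ are not merged, so that $\alpha_i<\beta_j<\alpha_i+2\pi$. If these edges intersect, then $p_v-p_u$ lies in the cone spanned by $\vec a_i$ and $-\vec b_j$. This cone converges to the range of angles $[\beta_j+\pi,\alpha_i+2\pi]$ if $\beta_j-\alpha_i\le\pi$, and to $[\alpha_i,\beta_j-\pi]$ otherwise. By the displayed inequalities, the direction $\delta$ lies outside this closed range.

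Second, suppose two edges are merged in $G/e$. At one end they appear as darts $a_i$ and $b_j$ with $\beta_j\in\{\alpha_i,\alpha_i+2\pi\}$, and the displayed inequalities imply that $\delta$ is not parallel to them. So they are eventually two sides of a non-degenerate triangle or parallelogram.

On the torus, only finitely many pairs need to be checked, up to translation.
\end{proof}

\begin{lemma}\label{L:carry}
Consider a step from $\Gamma'_0$ to $\Gamma'_1$ for the graph $G/e$, and let $c_0$ be central for $\Gamma'_0$. There is a central vector $c_1$ for $\Gamma'_1$, with the same height as $c_0$, such that $(1-t)c_0+tc_1$ is admissible for $\Gamma'_t$ for all $t\in[0,1]$.
\end{lemma}

\begin{proof}
Let the angles~\eqref{eq:angles} vary continuously. They keep their positions, and therefore so do $A$ and $B$. If $c_0$ is horizontal, we can take $c_1=c_0$.

Otherwise, the central angle of $c_0$ lies in some interval $I=(m\pi,(m+1)\pi)$. Whether $I$ meets $(A,B)$, and whether $I$ meets $[B-\pi,A+\pi]$, depend only on the positions of $A$ and $B$. The last two intervals always meet each other. So all three intervals intersect pairwise at $t=1$, and hence have a common point. Let $c_1$ have this angle and the same height as $c_0$.

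The angle of $c_t=(1-t)c_0+tc_1$ stays in $I$. Admissibility consists of strict comparisons between this angle and dart angles shifted by multiples of $\pi$. A comparison with an angle outside $I$ cannot change. A comparison with an angle inside $I$ is the sign of $\det(c_t,\vec d)$ for some dart $d$. This determinant is affine in $t$, and it has the correct sign at both ends.
\end{proof}

The next lemma undoes both collapses without adding any steps.

\begin{lemma}\label{L:lift}
Let $\Gamma$ and $\Delta$ be equivalent drawings with a collapsible edge $e$, and let $\Gamma'$ and $\Delta'$ be their collapses. Suppose there is a proper morph from $\Gamma'$ to $\Delta'$ with $k\ge3$ steps, whose first step is parallel to $e$ in $\Gamma$ and whose last step is parallel to $e$ in $\Delta$. Then there is a $k$-step morph from $\Gamma$ to $\Delta$.
\end{lemma}

\begin{proof}
Let $\Gamma'_0,\dots,\Gamma'_k$ be the given morph, with normals $\xi_j$ and height functions $f_j$. Let $a$ and $a'$ be the vectors from $u$ to $v$ in $\Gamma$ and $\Delta$, so that $\xi_1\cdot a=\xi_k\cdot a'=0$. The orders of $\Gamma$ hold weakly in $\Gamma'_0$, and therefore in $\Gamma'_1$. So the interpolation from $\Gamma$ directly to $\Gamma'_1$ is crossing-free for $t<1$, and $a$ is admissible for $\Gamma'_1$ by Lemma~\ref{L:start}. The same holds for $\Delta$, $a'$, and $\Gamma'_{k-1}$.

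Choose a central vector $c_1$ for $\Gamma'_1$, and use Lemma~\ref{L:carry} to obtain central vectors $c_2,\dots,c_{k-1}$ for the later drawings, with $\xi_j\cdot c_{j-1}=\xi_j\cdot c_j$. (If $e$ is an isolated edge, we cannot arrange $p\ge1$. In that case call every direction admissible, and let all $c_j$ equal one vector parallel to neither $a$ nor $a'$. Lemma~\ref{L:split} and the conclusion of $(*)$ are then trivial.)

For small $\eps>0$, tilt the first and last normals:
\begin{align*}
\xi_1^\eps&=\xi_1+\eps\,(\xi_1\cdot c_1)\,a/|a|^2, & f_1^\eps&=\xi_1^\eps\cdot\Gamma,\\
\xi_k^\eps&=\xi_k+\eps\,(\xi_k\cdot c_{k-1})\,a'/|a'|^2, & f_k^\eps&=\xi_k^\eps\cdot\Delta.
\end{align*}
For $1<j<k$, keep the normal $\xi_j$, and let $f_j^\eps$ agree with $f_j$ except that $f_j^\eps(v)=f_j(w)+\eps\,\xi_j\cdot c_j$. Let $\Gamma^\eps_1,\dots,\Gamma^\eps_{k-1}$ be the placements of $G$ determined by~\eqref{eq:chain}, and put $\Gamma_0^\eps=\Gamma$ and $\Gamma_k^\eps=\Delta$. Each interpolation in this sequence is unidirectional by construction. For $0<j<k$, we have
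\[
f_j^\eps(v)-f_j^\eps(u)=\eps\,\xi_j\cdot c_j,\qquad
f_{j+1}^\eps(v)-f_{j+1}^\eps(u)=\eps\,\xi_{j+1}\cdot c_j.
\]
Thus, as $\eps\to0$, the placement $\Gamma_j^\eps$ converges to $\Gamma'_j$, and its vector from $u$ to $v$ is $\eps(c_j+o(1))$.

Suppose that crossings occur for arbitrarily small $\eps$. Passing to a subsequence, we may assume that they occur in the same interpolation $j$, at times converging to some $t$.
\begin{itemize}
\item If $1<j<k$, the offending placements converge to a drawing of $G/e$, and the direction of $e$ converges to that of $(1-t)c_{j-1}+tc_j$. This direction is admissible, contradicting Lemma~\ref{L:split}.
\item If $j=1$ and $t<1$, they converge to the crossing-free placement $(1-t)\Gamma+t\Gamma'_1$, which is impossible.
\item If $j=1$ and $t=1$, they converge to $\Gamma'_1$, and their vectors from $u$ to $v$ are non-negative combinations of $a$ and $c_1+o(1)$. By $(*)$, a subsequence of these directions converges to an admissible direction, again contradicting Lemma~\ref{L:split}.
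\end{itemize}
The case $j=k$ is symmetric to $j=1$.
\end{proof}

\subsection{The Induction}

An exact planar bound requires some care in the base case.

\begin{lemma}\label{L:four}
Any two equivalent planar drawings $\Gamma$ and $\Delta$ with four vertices are joined by a morph with at most three steps.
\end{lemma}

\begin{proof}
We first show that we may replace $\Delta$ by $\Phi\Delta$, for any orientation-preserving affine map $\Phi$. Take a proper three-step morph from $\Gamma$ to $\Phi\Delta$. Up to an additive constant, its last height function is $\xi'_3\cdot\Delta$ for some vector $\xi_3'$, and by perturbing $\xi_3$, we can make $\xi'_3$ independent of $\xi_1$. Choose $\xi'_2$ so that $\det(\xi_1,\xi_2')$ and $\det(\xi_2',\xi_3')$ have the same signs as $\det(\xi_1,\xi_2)$ and $\det(\xi_2,\xi_3)$. Now solve~\eqref{eq:chain} with the new normals and the heights $f_1$, $f_2$, and $\xi_3'\cdot\Delta$. Each drawing changes by an orientation-preserving affine map that respects the heights of its adjacent steps. So all left-to-right orders are preserved, and we obtain a morph from $\Gamma$ to $\Delta$.

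Suppose $G$ has no edges, or each of the two drawings lies on a line. For generic normals $\xi_1$ and $\xi_2$, no level line of $\xi_1\cdot\Gamma$ or of $\xi_2\cdot\Delta$ contains two objects, so two steps suffice. If $G$ is a triangle enclosing an isolated vertex, we use $\Phi$ to make the two triangles coincide, and one step suffices.

In all remaining cases, Lemma~\ref{L:exists} gives a collapsible edge $e$. By symmetry, assume that $\Gamma$ does not lie on a line. Rotate $\Delta$ so that the normals $\xi_1$ to $e$ in $\Gamma$ and $\xi_3$ to $e$ in $\Delta$ are independent. By Lemma~\ref{L:lift}, it suffices to find a proper three-step morph between the three-vertex collapses $\Gamma'$ and $\Delta'$ with these first and last normals.

The function $f_1=\xi_1\cdot\Gamma'$ is not constant. So after a tiny motion, which we merge into the first step, we may assume that $\Gamma'$ is not collinear. By Lemma~\ref{L:order}(b), the first step can then reach every placement with heights $f_1$ and the same orientation. If $f_3=\xi_3\cdot\Delta'$ is not constant, the same applies to the last step, and we choose $f_2$ to be a generic function that increases along a three-vertex path containing $G/e$ (or any generic function, if $G/e$ is a triangle). If $f_3$ is constant, then $\Delta'$ lies on a line parallel to the last step, and we choose $f_2$ generically near the coordinate along that line.

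Define $\Gamma'_1$ and $\Gamma'_2$ by~\eqref{eq:chain}. The sign of $\det(\xi_1,\xi_2)$ determines the orientation of $\Gamma'_1$. The sign of $\det(\xi_2,\xi_3)$ determines the orientation of $\Gamma_2'$, or its order along the line if $f_3$ is constant. Because $\xi_1$ and $\xi_3$ are independent, we can choose $\xi_2$ to make both signs correct, so the first and last steps are valid. If $G/e$ is a triangle, the middle step is valid because $\Gamma_1'$ and $\Gamma_2'$ have the same orientation. Otherwise, it is valid because no level line of $f_2$ contains two objects.
\end{proof}

\begin{theorem}\label{T:plane}
Any two equivalent straight-line drawings of a planar graph with $n\ge4$ vertices are joined by a morph with at most $2n-5$ unidirectional steps.
\end{theorem}

\begin{proof}
By Lemma~\ref{L:four}, we may assume $n\ge5$. Let $k=2n-5$. If $G$ has a collapsible edge, then by induction, the two collapses are joined by at most $k-2$ steps. Pad this morph to a proper $k$-step morph with the required first and last normals, and apply Lemma~\ref{L:lift}. If $G$ has no edges, two steps suffice as before.

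Otherwise, by Lemma~\ref{L:exists}, some triangle $C$ encloses only isolated vertices; let $z$ be one of them. Take a proper $(k-2)$-step morph for $G-z$, and let $z$ follow along with fixed barycentric coordinates in $C$. Append a trivial step in a generic direction, and then a step that moves $z$ straight to its target. Throughout these $k$ steps, $G-z$ is crossing-free and $z$ is strictly inside $C$, although $z$ might hit another isolated vertex. Both properties survive perturbation. Perturbing so that every height function is injective removes the collisions.
\end{proof}

\begin{theorem}\label{T:torus}
Any two isotopic geodesic drawings of a connected $n$-vertex graph on the flat torus are joined by a morph with at most $2n-1$ unidirectional steps.
\end{theorem}

\begin{proof}
If $n=1$, the drawings differ by a translation. Otherwise, Lemma~\ref{L:exists} gives a collapsible edge, and by induction the two collapses are joined by at most $2n-3$ steps. Pad this morph and apply Lemma~\ref{L:lift}.
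\end{proof}

\section{Spirals}

Our lower bounds sharpen the spiral argument of Alamdari et al.~\cite{Alam}. The \emph{turning} $D$ of a drawn path is the sum of its signed turning angles, each measured in $(-\pi,\pi)$. Turning varies continuously during a morph.

\begin{lemma}\label{L:turn}
Let $a$ and $b$ be integers. If a morph with $k\ge1$ steps takes a path from turning at least $a\pi$ to turning at most $b\pi$, then $k\ge a-b+1$.
\end{lemma}

\begin{proof}
The turning is the difference between the continuously measured angles of the last and first edges. Both angles keep their positions during step $j$, so there is an integer $N_j$ such that $(N_j-1)\pi<D<(N_j+1)\pi$ throughout that step. Consecutive steps share a drawing, so $|N_{j+1}-N_j|\le1$. Finally, $N_1\ge a$ and $N_k\le b$.
\end{proof}

\begin{theorem}\label{T:lower}
For every $n\ge4$, each of the following classes contains two equivalent $n$-vertex drawings that cannot be joined in fewer than the stated number of unidirectional steps:
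\begin{enumerate}
\item[(a)] planar paths: $2n-5$;
\item[(b)] connected torus graphs: $2n-3$;
\item[(c)] planar triangulations with a common outer triangle: $\lceil n/2\rceil-2$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Fix a small $\eta>0$. Starting with a single edge, we grow a path with the following invariant: seen from the last vertex, all earlier vertices lie on or to the left of the last edge, at an angle less than $\eta$ from it. Turning left by $\pi-\eta$ gives a ray that misses the rest of the path and has that path on its left. Placing the next vertex far enough along this ray restores the invariant. The final path has turning $(n-2)(\pi-\eta)\ge(n-3)\pi$. Its mirror image is an equivalent drawing with the opposite turning, so Lemma~\ref{L:turn} gives $k\ge2(n-3)+1$.

(b) Attach a horizontal loop to the outer end of a tiny copy of the same spiral, with the spiral above the loop. Traverse the path starting at the loop. We can arrange that its first edge has angle $\pi-2\eta$ and that all its turns are left turns. Its reflection in a vertical line is an isotopic drawing. During any morph between the two, the angle of the first edge stays in $(0,\pi)$. So the last edge rotates by
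\[
(\pi-4\eta)+2(n-2)(\pi-\eta)>(2n-4)\pi.
\]
Each step rotates an edge by less than $\pi$.

(c) Fix $\theta\in(\pi/2,\pi)$, and let $z=\rho e^{i\theta}$ for a sufficiently small $\rho>0$. The coefficients $s_0=\rho^2$, $s_1=-2\rho\cos\theta-\rho^2$, and $s_2=1+2\rho\cos\theta$ are positive, sum to $1$, and satisfy $z^3=s_0+s_1z+s_2z^2$. So each of the points $z^4,\dots,z^n$ lies inside the triangle formed by the three preceding powers of $z$. Joining each point to its predecessors in that triangle gives a triangulation whose embedding does not depend on $\theta$. The path $z,z^2,\dots,z^n$ has turning $(n-2)\theta$, which is at least $(n-3)\pi$ for $\theta$ near $\pi$, and at most $\lfloor n/2\rfloor\pi$ for $\theta$ near $\pi/2$. Make the two outer triangles coincide by an orientation-preserving affine map; such maps preserve comparisons between $D$ and multiples of $\pi$. Now apply Lemma~\ref{L:turn}.
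\end{proof}

\section{Morphing Without Collapses}

Every intermediate drawing in this section is a solution of~\eqref{eq:bary}. We compute these solutions by updating a single matrix factorization.

\begin{lemma}\label{L:time}
Consider $k+1$ instances of system~\eqref{eq:bary}, with non-negative weights on a fixed planar or toroidal drawing with $n$ vertices. Pin the outer vertices, or one vertex on the torus. Suppose that in each instance every vertex can reach a pinned vertex along darts of positive weight, and that consecutive matrices differ by a given rank-one matrix. Then all the instances can be solved in $O(n^{3/2}+kn\log n)$ time.
\end{lemma}

\begin{proof}
The matrices are non-singular M-matrices, so Gaussian elimination in any order has positive pivots. Nested dissection~\cite{LRT,GHT} gives a common elimination order for which the triangular factors have $O(n\log n)$ potentially non-zero entries, and computes the first factorization in $O(n^{3/2})$ time.

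We update the factors by Bennett's method~\cite{Bennett}. Suppose the current pivot is $m$, the rest of its column and row are $c$ and $r^T$, and we add the matrix $(x_1,x)(y_1,y)^T$. The pivot, column, and row become $m'=m+x_1y_1$, $c+y_1x$, and $(r+x_1y)^T$. The Schur complement changes by the rank-one matrix
\[
(m/m')\,(x-x_1c/m)\,(y-y_1r/m)^T.
\]
If we store the scalar factor separately, this computation touches only the potentially non-zero positions of $c$ and $r$. So each update, and each subsequent solve, takes $O(n\log n)$ time.
\end{proof}

\subsection{Planar Graphs Vertex by Vertex}

Let $G$ be a 3-connected plane graph with a fixed strictly convex outer polygon, and let $T$ be obtained by triangulating its bounded faces with diagonals. Call weights on $T$ \emph{good} if they are non-negative, and positive on the darts of $G$. For good weights $\lambda$, system~\eqref{eq:bary} has positive determinant and a unique solution $\Gamma^\lambda$.

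\begin{lemma}\label{L:vertex}
If good weights $\lambda$ and $\mu$ differ only on darts leaving one vertex $u$, then the interpolation from $\Gamma^\lambda$ to $\Gamma^\mu$ is a step.
\end{lemma}

\begin{proof}
Choose a normal $\xi$ orthogonal to the vector $\sum_{d\text{ leaving }u}\mu_d\vec d$, evaluated in $\Gamma^\lambda$. The heights $\xi\cdot\Gamma^\lambda$ satisfy every equation for $\mu$, so they are also the heights of $\Gamma^\mu$.

By Lemma~\ref{L:order}(c), it remains to show that every good $\lambda$ gives a drawing of $T$ in which all triangles have positive area. The areas are non-negative, because $\lambda$ is a limit of positive weights. We argue by induction on the number of vertices that have an outgoing diagonal of positive weight. If there are none, then $G$ is drawn with strictly convex faces, and we are done. Otherwise, choose such a vertex, and obtain $\nu$ and $\nu'$ from $\lambda$ by respectively zeroing and doubling the weights of its outgoing diagonals. Determinants are linear in each row, so Cramer's rule gives
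\[
\Gamma^\lambda=\frac{Q\,\Gamma^\nu+Q'\,\Gamma^{\nu'}}{Q+Q'},
\]
where $Q,Q'>0$ are the determinants for $\nu$ and $\nu'$. By the first paragraph, $\Gamma^\nu$ and $\Gamma^{\nu'}$ share a height function, so areas are affine along the segment between them. The areas are positive in $\Gamma^\nu$ by induction and non-negative in $\Gamma^{\nu'}$, so they are positive in $\Gamma^\lambda$. Because the outer polygon is fixed, $\Gamma^\lambda$ is a drawing of $T$.
\end{proof}

\begin{theorem}\label{T:vertex}
Let $\Gamma$ and $\Delta$ be equivalent drawings of a 3-connected $n$-vertex planar graph with the same strictly convex outer polygon. In $O(n^2\log n)$ time, we can compute a morph between them that fixes the outer polygon and has at most $2n-6$ unidirectional steps. If both drawings are convex, the morph has at most $n-3$ steps and keeps every face convex.
\end{theorem}

\begin{proof}
Triangulate $\Gamma$ and $\Delta$ separately, and compute good barycentric weights $\lambda$ and $\mu$ for the two triangulations. At any vertex whose angles are all less than $\pi$, use only darts of $G$. Let $\nu$ agree with $\mu$ at each such vertex of $\Delta$; at every other vertex, let $\nu$ give weight $1$ to the darts of $G$ and weight $0$ to the diagonals. Then $\nu$ is good for both triangulations.

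Change $\lambda$ to $\nu$ one interior vertex at a time, and then change $\nu$ to $\mu$ in the same way. By Lemma~\ref{L:vertex}, each phase takes at most $n-3$ steps, and Lemma~\ref{L:time} gives the running time. If both drawings are convex, then $\nu=\mu$ and no diagonal ever has positive weight. So every step begins and ends with a convex drawing of $G$, and Lemma~\ref{L:order}(b) keeps every corner convex in between.
\end{proof}

\subsection{Torus Graphs Edge by Edge}

Adding the same positive amount to both darts of an edge preserves morphability. We choose these amounts using a flow along upward edges, an idea used in the plane by Chrobak, Goodrich, and Tamassia~\cite{CGT}. On the torus, the upward direction must be chosen with some care.

\begin{lemma}\label{L:strong}
Every convex torus drawing has a normal $\xi$ for which the darts $d$ with $\xi\cdot\vec d>0$ form a strongly connected spanning subgraph.
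\end{lemma}

\begin{proof}
Suppose not, and fix any unit vector $\xi$. By convexity, every vertex has both an incoming and an outgoing upward dart. So there are two distinct strong components, a source and a sink, that each contain a directed cycle. Every simple directed cycle has a total translation $\tau$ with $\xi\cdot\tau>0$, and in particular is non-contractible. Disjoint non-contractible simple cycles on the torus have the same total translation up to sign. Every simple directed cycle avoids at least one of the two components, so all of them have the same total translation $\tau(\xi)$.

An upward cycle remains upward when $\xi$ changes slightly. Thus $\tau(\xi)$ is locally constant on the unit circle, and therefore constant. But reversing a cycle shows that $\tau(-\xi)=-\tau(\xi)\ne0$.
\end{proof}

\begin{theorem}\label{T:forest}
Let $\Gamma$ and $\Delta$ be isotopic essentially 3-connected torus drawings with $n$ vertices. In $O(n^2\log n)$ time, we can compute a morph between them, without edge collapses, that has at most $2n$ unidirectional steps. If $\Delta$ is convex, the morph has at most $n$ steps. If both drawings are convex, the morph also keeps every face convex.
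\end{theorem}

\begin{proof}
Assume that $\Delta$ is convex; the general case follows by morphing both inputs to the drawing in which every weight is $1$. Let $\mu$ be morphable barycentric weights for $\Delta$. Triangulate $\Gamma$ with diagonals to obtain $T$. Let $H=\Gamma$ if $\Gamma$ is convex, and $H=T$ otherwise. Choose $\xi$ by applying Lemma~\ref{L:strong} to $H$.

For each vertex $u$, let $r_u=\sum_{d\text{ leaving }u}\mu_d\,(\xi\cdot\vec d)$, evaluated in $\Gamma$. Morphability implies $\sum_u r_u=0$. By strong connectivity, there is a non-negative flow $\phi$ on the upward darts of $H$ with net outflow $-r_u$ at each vertex $u$. Whenever the support of $\phi$ contains an undirected cycle, push flow around that cycle until one of its edges is empty. Eventually the support is a forest $F$, with at most $n-1$ edges.

For each upward dart $d$ of $F$, add $\phi_d/(\xi\cdot\vec d)$ to the weights of both $d$ and its reversal, treating the weights of diagonals as initially zero. We obtain morphable weights $\lambda$ on the essentially 3-connected graph $G\cup F$, and the heights $\xi\cdot\Gamma$ satisfy the equations for $\lambda$. So we can translate $\Gamma^\lambda$ to have the same heights as $\Gamma$. Its faces are strictly convex, so every triangle of $T$ has positive area. By Lemma~\ref{L:order}(c), one step takes $\Gamma$ to $\Gamma^\lambda$.

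Now remove the added weight from one edge of $F$ at a time. Each removal leaves morphable weights. If we regard that edge as horizontal, the current heights satisfy the new equations, so each removal is a step for the same reason as before; compare~\cite[Lemma 5.1]{CELP} and~\cite{EL}. After at most $n$ steps in total, we reach a translate of $\Delta$.

If two of these steps have independent directions, decompose the remaining translation along those directions and absorb it into those two steps. Otherwise, merge all the steps into one and append the translation. The result has at most $n$ steps, unless $n=1$, in which case the translation alone suffices. If $\Gamma$ is convex, then $F\subseteq G$, so every step joins two convex drawings of $G$ and preserves convexity by Lemma~\ref{L:order}(b).

We can find $\xi$ in $O(n^2)$ time, by testing one direction between each consecutive pair of edge normals. Routing the flow through one in-tree and one out-tree, and then canceling $O(n)$ cycles, also takes $O(n^2)$ time. Computing $\mu$ requires one linear solve~\cite{EL}. Each removal is a rank-one change, so Lemma~\ref{L:time} handles the rest.
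\end{proof}

\paragraph{Models of computation.}
Our running times are for a real RAM with square roots, which are needed only for the mean-value coordinates. Theorems~\ref{T:plane} and~\ref{T:torus} bound only the number of steps. Their intermediate drawings are nearly degenerate, and we claim no bound on their running time or precision.

\section{Open Questions}

Although $2n-5$ is exact for planar graphs in general, we have not determined the worst case for restricted classes. For triangulations with a fixed outer triangle, the answer lies between $\lceil n/2\rceil-2$ and $n-3$; for 3-connected graphs with a fixed convex outer face, it lies between $\lceil n/2\rceil-2$ and $2n-6$. On the torus, a gap of two steps remains.

None of our morphs addresses the question of whether the intermediate drawings can have polynomial bit complexity~\cite{Kleist}. Finally, all our arguments rely on height functions, which have no obvious analogue on hyperbolic surfaces. The existence of short piecewise-linear morphs on those surfaces~\cite{EL,LL} remains open.

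\end{document}
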